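# Exact Fulde-Ferrell Ground States of Spin-Imbalanced Fermions in Flat Bands

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve exactly for the ground states of spin-imbalanced attractive Hubbard models on stacked flat-band lattices. The hopping is real, spin independent and of finite range. The on-site attraction has any strength and is accompanied by an arbitrarily weak repulsion between the layers. No mean-field approximation or band projection is made. On a kagome trilayer, every ground state at the flat-band polarization has Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) long-range order at momenta $\pm\mathbf q$, which may be incommensurate. On a decorated five-layer lattice in any dimension, the ground state selects one of the two plane waves and breaks time reversal spontaneously. This phase fills a two-dimensional region of spin densities, is rigid against phase twists, and has an inversion-asymmetric Fermi surface of unpaired particles.

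## I. Introduction

Fermions with unequal spin populations can remain superfluid by giving their pairs a finite momentum. The order parameter is a plane wave in the Fulde-Ferrell (FF) state [1] and a standing wave in the Larkin-Ovchinnikov (LO) state [2]. Above one dimension, the evidence for these states rests mainly on approximate or numerical methods [3]. Huhtinen *et al.* [4] found with mean-field and dynamical mean-field theory that flat bands stabilize FF order on the Lieb and kagome lattices, through interband pairing and with a deformed Fermi surface (FS) of unpaired particles. Later mean-field work extended the phase diagram [5] and related the pair momentum to band geometry [6,7].

Exact results are more restricted. Yang's $\eta$-paired states [8] are ground states of some extended Hubbard models [9]. They also occur with spin imbalance whenever the corresponding repulsive model on a bipartite lattice is a saturated ferromagnet [10,11], but the bipartition then fixes their momentum. Complex hopping allows exact eigenstates with other momenta [12]. In flat bands, the exact uniform superfluid [13] has been generalized to pair density waves through quantum geometric nesting [14–16]. These solutions hold for band-projected Hamiltonians with engineered interactions, and have a fixed commensurate momentum.

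Here we prove that flat bands give spin-imbalanced ground states with long-range pair order at an arbitrary momentum, in unprojected models with only density interactions. We determine all the ground states. To our knowledge this is the first proof, for a time-reversal invariant short-range model, of an incommensurate FF state that chooses its direction spontaneously and coexists with a FS.

## II. Model

We stack $M$ copies of a finite lattice $Y$ with open boundaries. A site is $x=(y,j)$, where $y\in Y$ has position $\mathbf r_y$ and $j\in\mathbb Z_M$ labels the layer. The Hamiltonian reads

$$
H=\sum_{x,x',\sigma}T_{xx'}\psi^\dagger_{x\sigma}\psi_{x'\sigma}+U\sum_x n_{x\uparrow}n_{x\downarrow}+V\sum_y\sum_{j<j'}n_{yj}n_{yj'},\tag{1}
$$

with $n_x=n_{x\uparrow}+n_{x\downarrow}$. With $\omega=e^{2\pi i/M}$, the hopping is

$$
T_{xx'}=\frac1M\sum_{\ell\in\mathbb Z_M}\omega^{\ell(j-j')}T_\ell(y,y'),\qquad
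T_\ell=\begin{cases}-t+K_\ell,&\ell\in\Lambda_c,\\ \ \ \,t-K_\ell,&\ell\in\Lambda_d,\\ \ \ \,0,&\text{otherwise.}\end{cases}\tag{2}
$$

The sets $\Lambda_c,\Lambda_d$ are disjoint and symmetric under $\ell\to-\ell$. The sums $\ell+\ell'$ with $\ell\in\Lambda_c$, $\ell'\in\Lambda_d$ are all different modulo $M$. We take $0\le K_\ell\le t$ and $K_{-\ell}=K_\ell^*$, so $T$ is real and symmetric. Throughout,

$$
U<0,\qquad 0<V\le\min\left(\frac{|U|}{6M},\frac{t}{14M}\right).\tag{3}
$$

We describe the minority particles by $c_x=\psi_{x\downarrow}$ and the majority holes by $d_x=\psi^\dagger_{x\uparrow}$ [17]. Their numbers are $N_c=N_\downarrow$ and $N_d=M|Y|-N_\uparrow$, so $N=N_c+N_d$ fixes the polarization. The on-site pair operator is $P_x=\psi_{x\downarrow}\psi_{x\uparrow}=c_xd_x^\dagger$.

Write $c_{yj}=M^{-1/2}\sum_\ell\omega^{\ell j}c_{y\ell}$, and likewise for $d$. We call the modes $c_{y\ell}$ with $\ell\in\Lambda_c$ and $d_{y\ell}$ with $\ell\in\Lambda_d$ *active*, and regard them as flavors $\gamma_{ya}$ on $Y$. A state is *aligned* if it contains only active modes and has the form $\Phi\otimes\chi$. Here $\Phi$ is a spinless $N$-fermion wave function on $Y$, and $\chi$ is symmetric in the $N$ flavor indices.

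**Model A (kagome).** Let $Y$ be the edges of a 2-connected, simply connected patch of $N_{\rm hex}\ge2$ honeycomb hexagons. Set $K_0=J\sum_v|v\rangle\langle v|$, where $|v\rangle$ is the sum of the edges at the vertex $v$ and $0<6J\le t$. This is nearest-neighbor kagome hopping. Its kernel, the flat band, has dimension $N_{\rm hex}$ and projector $\Pi$.

Take $M\ge3$ odd, $\Lambda_c=\{0\}$ and $\Lambda_d=\mathbb Z_M\setminus\{0\}$. Choose any momenta with $\mathbf q_{-\ell}=-\mathbf q_\ell$, and put

$$
K_\ell(y,y')=e^{i\mathbf q_\ell\cdot(\mathbf r_y-\mathbf r_{y'})}K_0(y,y'),\qquad \theta_\ell(x)=\mathbf q_\ell\cdot\mathbf r_y+2\pi\ell j/M .
$$

The flavors $\gamma_{y0}=c_{y0}$ and $\gamma_{y\ell}=e^{i\mathbf q_\ell\cdot\mathbf r_y}d_{y,-\ell}$ all have the one-body matrix $K_0$.

For the trilayer, the hopping between neighboring stacks is $\frac J3\{1-2\cos[\theta_1(x)-\theta_1(x')]\}$. For $M=7$, taking $\mathbf q_{3\ell}$ to be $\mathbf q_\ell$ rotated by $60^\circ$ gives a bulk Hamiltonian with sixfold symmetry.

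**Model B (flat and dispersive bands).** Consider the graph with vertices $i=(\mathbf R,\nu)$, where $\mathbf R\in\{1,\dots,L\}^D$, $L\ge3$ and $\nu=0,\dots,D$. We call $\nu=0$ *flat* vertices and $\nu\ge1$ *chain* vertices. For each $\nu\ge1$ there are three kinds of oriented edges:

$$
(\mathbf R,0)\to(\mathbf R+\mathbf e_\nu,0),\qquad(\mathbf R,\nu)\to(\mathbf R+\mathbf e_\nu,\nu),\qquad(\mathbf R,0)\to(\mathbf R,\nu).
$$

The lattice $Y$ has one site on each vertex and three sites $(e,m)$, $m\in\mathbb Z_3$, at the midpoint of each edge $e$. For $D=2$ the flat vertices and the edges between them form a Lieb lattice with tripled edge sites.

Let $\zeta=e^{2\pi i/3}$ and $\beta^2=1/(9D+1)$. The orbital $w_i$ has amplitude $\alpha_i=(1-3\beta^2\deg i)^{1/2}\ge\beta$ on its own vertex. It has amplitude $\beta\zeta^{-m}$ on outgoing edges and $\beta\zeta^{m}$ on incoming edges. These orbitals are orthonormal. Define

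$$
K=\sum_{i,i'}\varepsilon_{ii'}|w_i\rangle\langle w_{i'}|+t\Big(1-\sum_i|w_i\rangle\langle w_i|\Big).\tag{4}
$$

The only nonzero entries of $\varepsilon$ are $\kappa/2$ on chain vertices and $-\tau$ between neighbors on a chain, where

$$
\kappa=V\beta^4/3,\qquad 0<\tau\le\kappa/20 .
$$

Thus $K$ has a flat band at zero and $D$ dispersive bands $\kappa/2-2\tau\cos k_\nu$.

Take $M=5$, $\Lambda_c=\{\pm2\}$ and $\Lambda_d=\{\pm1\}$. For any $\mathbf q$, put

$$
K_2=K,\qquad K_1(y,y')=e^{-i\mathbf q\cdot(\mathbf r_y-\mathbf r_{y'})}K(y,y'),\qquad\theta(x)=\mathbf q\cdot\mathbf r_y+2\pi j/5 .
$$

The four flavors are $\gamma_{y,c\pm}=c_{y,\pm2}$ and $\gamma_{y,d\pm}=e^{\pm i\mathbf q\cdot\mathbf r_y}d_{y,\pm1}$. We call the sign the *valley*. The $+$ valley has the one-body matrix $K$ and the $-$ valley has $K^*$.

Both Hamiltonians are real, spin-rotation invariant and translation invariant in the bulk. Neither prefers $\mathbf q$ to $-\mathbf q$.

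## III. Phase diagrams

We fix $N_\uparrow$ and $N_\downarrow$, with $N_c,N_d\ge1$.

**Theorem 1.** *In Model A with $N=N_{\rm hex}$, the ground states are exactly the aligned states in which $\Phi$ is the filled flat band. Each of them satisfies, for $y\ne y'$,*

$$
\langle P_x^\dagger P_{x'}\rangle=\frac{N_cN_d}{M^2N(N-1)}\big(\Pi_{yy}\Pi_{y'y'}-|\Pi_{yy'}|^2\big)\sum_{\ell,\ell'\ne0}G_{\ell'\ell}\,e^{i[\theta_{\ell'}(x')-\theta_\ell(x)]},\tag{5}
$$

*where $G$ is a positive semidefinite matrix of unit trace that depends on $\chi$. With $\mathcal P_\ell=\sum_xe^{-i\theta_\ell(x)}P_x$,*

$$
\sum_{\ell\ne0}\langle\mathcal P_\ell^\dagger\mathcal P_\ell\rangle=N_c(N_d+M-1).\tag{6}
$$

At fixed densities, Eq. (6) grows as the square of the volume. Every ground state therefore has off-diagonal long-range order [18] at the momenta $\mathbf q_\ell$.

In the trilayer, placing all holes in one flavor gives an FF plane wave. Placing them in an equal superposition of the two flavors gives the LO form $\cos\theta_1(x)\cos\theta_1(x')$. The two are degenerate. Model B removes this degeneracy and adds a FS.

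**Theorem 2.** *In Model B, let $N=L^D+N_F$ with $0\le N_F\le DL^D$. The ground states are exactly*

$$
\Psi=\Phi_+\otimes\chi_++\Phi_-\otimes\chi_- .\tag{7}
$$

*Here $\chi_\pm$ is the unique normalized symmetric state with $N_c$ flavors $c\pm$ and $N_d$ flavors $d\pm$. The functions $\Phi_+$ and $\Phi_-$ are free spinless ground states of $K$ and $K^*$, and either may vanish. If $x,x'$ lie on two different flat vertices $i,i'$, then*

$$
\langle P_x^\dagger P_{x'}\rangle=\frac{\alpha_i^2\alpha_{i'}^2}{25}\,\frac{N_cN_d}{N(N-1)}\sum_\pm\|\Phi_\pm\|^2\,e^{\pm i[\theta(x')-\theta(x)]}.\tag{8}
$$

Complex conjugation exchanges the two terms of Eq. (7). They differ in the valley of every particle, so no operator acting on fewer than $N$ particles connects them. Time reversal is thus broken spontaneously, and each sector is a pure FF state.

Since $N_c$ and $N_F$ vary independently, the phase fills a two-dimensional region of the $(n_\uparrow,n_\downarrow)$ plane. These states are also grand-canonical ground states. With $\mu=(\mu_\uparrow+\mu_\downarrow)/2$ and $h=(\mu_\uparrow-\mu_\downarrow)/2$, this holds on the segment

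$$
\mu=\frac U2+4V,\qquad h=t+\frac{|U|}2-\lambda,\qquad|\lambda-\kappa/2|\le2\tau,\tag{9}
$$

where $\lambda$ is the Fermi level of the dispersive bands.

## IV. Exact solution

### A. Reduction to a multiflavor model

Let $N_y^c$ and $N_y^d$ count the particles and holes in the stack $y$, and let $u=|U|+V$. We use

$$
\sum_{j<j'}n_{yj}n_{yj'}=\binom{n_y}{2}-\sum_jn_{yj\uparrow}n_{yj\downarrow},\qquad n_y=M+N^c_y-N^d_y .
$$

Up to a constant, this gives

$$
H=H_1+(MV-u-t)N_c-[t+(M-1)V]N_d,\tag{10}
$$

$$
H_1=c^\dagger(t+T)c+d^\dagger(t-T)d+\sum_yW_y,
$$

$$
W_y=u\Gamma_y-VN_y^cN_y^d+V\binom{N_y^c}{2}+V\binom{N^d_y}{2},\qquad\Gamma_y=\sum_jn^c_{yj}n^d_{yj}.
$$

At fixed particle numbers it suffices to study $H_1$. Let $A_y=A^c_y+A^d_y$ count the active modes in a stack. Let $I_y$ count the inactive ones, and set $I=\sum_yI_y$. Denote by $K^{(a)}$ the one-body matrix of flavor $a$, and define

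$$
H_{\rm eff}=\sum_a\gamma_a^\dagger K^{(a)}\gamma_a+V\sum_y\binom{A_y}{2}.
$$

**Lemma 1.** *We have $H_1\ge H_{\rm eff}+\frac t2I$. On states with $I=0$ and all $A_y\le1$, both $H_1$ and $H_{\rm eff}$ act as the kinetic term of $H_{\rm eff}$.*

*Proof.* An inactive mode has the one-body matrix $t$ or $2t-K_\ell\ge t$. The kinetic energy is therefore at least that of $H_{\rm eff}$ plus $tI$.

Fix a stack and drop its label. Split $c_j=\bar c_j+c_j'$ into active and inactive parts, and likewise $d_j$. Then $\bar c_j\bar d_j=c_jd_j-c'_jd_j-\bar c_jd'_j$. Every factor has norm at most one, so for any $\Psi$

$$
\|\bar c_j\bar d_j\Psi\|^2\le3\big(\|c_jd_j\Psi\|^2+\|c_j'\Psi\|^2+\|d_j'\Psi\|^2\big).\tag{11}
$$

Now $\bar c_j\bar d_j=M^{-1}\sum_{\ell\in\Lambda_c,\ell'\in\Lambda_d}\omega^{(\ell+\ell')j}c_\ell d_{\ell'}$, and the exponents are all different. Summing Eq. (11) over $j$ and using Parseval's identity gives

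$$
A_y^cA_y^d\le3M(\Gamma_y+I_y).
$$

Also $N^c_yN^d_y\le A^c_yA^d_y+MI_y$. By Eq. (3), both $u$ and $t/2-MV$ are at least $6MV$. Hence

$$
W_y+\frac t2I_y\ge6MV(\Gamma_y+I_y)-VA_y^cA_y^d+V\binom{A_y^c}{2}+V\binom{A_y^d}{2}\ge V\binom{A_y}{2}.
$$

This proves the inequality. The last claim holds because $W_y$ vanishes on a stack with at most one particle or hole. ∎

An aligned state has $A_y\le1$, because $\Phi$ is antisymmetric. Suppose that all its flavors share one matrix $K^{(a)}$ and that $\Phi$ is a free eigenstate of this matrix. Then the state is an exact eigenstate of $H$.

Its two-body density matrix factorizes. Representing $\chi$ by bosons $B_a$, we have for $y\ne y'$

$$
\langle\gamma^\dagger_{ya}\gamma^\dagger_{y'b}\gamma_{y'b'}\gamma_{ya'}\rangle=\langle n_yn_{y'}\rangle_\Phi\,\frac{\langle B_a^\dagger B_b^\dagger B_{b'}B_{a'}\rangle_\chi}{N(N-1)}.\tag{12}
$$

Moreover, $P^\dagger_xP_{x'}=c^\dagger_xd^\dagger_{x'}c_{x'}d_x$ is normal ordered, so only active modes contribute to its expectation value.

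### B. Proof of Theorem 1

Lemma 1 gives $H_1\ge0$, and the stated aligned states have zero energy. Every ground state therefore has $I=0$ and $H_{\rm eff}\Psi=0$. Here $H_{\rm eff}$ is the SU($M$) kagome Hubbard model. We recall Mielke's argument [19], in the multiflavor form of Ref. [20].

Choose a spanning tree of the honeycomb patch. Each of the $N_{\rm hex}$ remaining edges $i$ closes one cycle. Alternating signs along that cycle give a kernel vector $\phi_i$ with $\phi_i(i')=\delta_{ii'}$, and these vectors form a basis of the flat band.

Zero energy requires that only these orbitals be occupied, and that $\gamma_{ya}\gamma_{yb}\Psi=0$ for all $y,a,b$. At $y=i$ this forbids double occupancy of $\phi_i$. Since $N=N_{\rm hex}$, each orbital holds exactly one fermion. At any other $y$, the condition makes the amplitude symmetric under exchanging the flavors of $\phi_i$ and $\phi_{i'}$ whenever both are nonzero at $y$.

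This overlap relation connects all the orbitals. Otherwise the kernel would split into two parts with disjoint supports. That is impossible, because any two edges lie on a common cycle and no proper subset of a cycle supports a kernel vector. The flavor amplitude is therefore fully symmetric.

Equation (12) now gives Eq. (5), with $G_{\ell'\ell}=\langle B^\dagger_{\ell'}B_\ell\rangle/N_d$. On a state with $I=0$, the operator $\mathcal P_\ell$ acts as $\sum_y\gamma_{y0}\gamma^\dagger_{y\ell}$. On aligned states this equals $-B_\ell^\dagger B_0$, which gives Eq. (6). ∎

### C. Proof of Theorem 2

Write $\gamma_{ya}=\bar\gamma_{ya}+\rho_{ya}$, where $\bar\gamma_{ya}=\sum_iw_i(y)f_{ia}$ is the projection onto the orbitals $w_i$. In the $-$ valley, $w_i$ is replaced by $w_i^*$. Let $n_i=\sum_an_{ia}$ count the $f$ fermions, and let $N_\rho=\sum_{y,a}\rho^\dagger_{ya}\rho_{ya}$. The kinetic term of $H_{\rm eff}$ is $\sum_af_a^\dagger\varepsilon f_a+tN_\rho$.

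For a pair of vertices $e=(i,i')$, define

$$
s_{ab}=f_{ia}f_{i'b}-f_{ib}f_{i'a},\qquad S_e=\sum_{a<b}s_{ab}^\dagger s_{ab},
$$

$$
F_e=\sum_{\substack{a<b\\ \text{same valley}}}s^\dagger_{ab}s_{ab}+\sum_{\substack{a,b\\ \text{opposite valleys}}}n_{ia}n_{i'b}.
$$

Both operators conserve $n_i$ and $n_{i'}$, and $S_e\le2F_e$. When $n_i=n_{i'}=1$, $S_e$ equals one minus the flavor exchange.

**Lemma 2.** *With $e$ running over the edges of the graph,*

$$
V\sum_y\binom{A_y}{2}+3VN_\rho\ge\kappa\sum_i\binom{n_i}{2}+3\kappa\sum_eF_e .
$$

*Proof.* Apply the estimate (11) to $\bar\gamma_{ya}\bar\gamma_{yb}$. Each flavor belongs to three pairs, so the expectation value of the left side is at least $\frac V3\sum_{y,a<b}\|\bar\gamma_{ya}\bar\gamma_{yb}\Psi\|^2$.

A vertex site contributes $\alpha_i^4\langle\binom{n_i}{2}\rangle\ge\beta^4\langle\binom{n_i}{2}\rangle$ to this sum. At an edge site $(e,m)$, two flavors of valley $\pm$ give

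$$
\beta^{-2}\bar\gamma_a\bar\gamma_b=s_{ab}+\zeta^{\mp2m}f_{ia}f_{ib}+\zeta^{\pm2m}f_{i'a}f_{i'b}.
$$

If $a$ is in the $+$ valley and $b$ in the $-$ valley, then instead

$$
\beta^{-2}\bar\gamma_a\bar\gamma_b=(f_{ia}f_{ib}+f_{i'a}f_{i'b})+\zeta^{-2m}f_{ia}f_{i'b}+\zeta^{2m}f_{i'a}f_{ib}.
$$

Summing the squared norms over $m$ separates the three Fourier components. The edge therefore contributes at least $3\beta^4\langle F_e\rangle$. ∎

The next lemma controls the Fermi sea. It extends the usual positivity argument for chains [21,22] to states with multiply occupied sites. Let $O_e=\sum_a(f^\dagger_{ia}f_{i'a}+{\rm h.c.})$.

**Lemma 3.** *On one open chain, for $|\eta|\le2\tau$,*

$$
-\tau\sum_eO_e+\eta\sum_in_i+10\tau\sum_i\binom{n_i}{2}+4\tau\sum_eS_e\ge E_{\rm ch},
$$

*where $E_{\rm ch}$ is the lowest energy, over all particle numbers, of spinless fermions with hopping $-\tau$ and on-site energy $\eta$.*

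*Proof.* The operator $O_e$ conserves $n_i+n_{i'}$, and $\|O_e\|\le4$. Put $C_e=\binom{n_i}{2}+\binom{n_{i'}}{2}+S_e$.

For $n_i+n_{i'}\ge2$, every nonzero eigenvalue of $C_e$ is at least one. Its kernel there consists of the flavor-symmetric states with $n_i=n_{i'}=1$, which $O_e$ annihilates by the Pauli principle. Hence

$$
O_e\le O_e^{(1)}+4C_e,
$$

where $O_e^{(1)}$ is the restriction to $n_i+n_{i'}=1$ and has norm one.

For a normalized $\Psi$, let $g(X)$ be the norm of its component whose set of occupied chain vertices is $X$. If exactly one end of $e$ is in $X$, let $X^e$ be the set obtained by moving it to the other end. The Cauchy-Schwarz inequality gives $\langle O_e^{(1)}\rangle\le\sum_Xg(X^e)g(X)$, summed over such $X$. Also $\eta\sum_in_i\ge\eta|X|-2\tau\sum_i\binom{n_i}{2}$.

Each vertex belongs to at most two chain edges. The expectation value of the left side in the lemma is thus at least

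$$
-\tau\sum_e\sum_Xg(X^e)g(X)+\eta\sum_X|X|g(X)^2 .
$$

On an open chain there are no exchange signs. This expression is therefore the energy of the normalized spinless-fermion state $g$, and it is at least $E_{\rm ch}$. ∎

Choose a Fermi level $\lambda$ for $N_F$ spinless fermions on the chains, with $|\lambda-\kappa/2|\le2\tau$. Then $2\kappa/5\le\lambda\le3\kappa/5$. On a flat vertex,

$$
-\lambda n_i+\kappa\binom{n_i}{2}\ge-\lambda+\tfrac25\kappa Z_i,
$$

where $Z_i$ projects onto $n_i\ne1$. Combining this with the three lemmas, with $\eta=\kappa/2-\lambda$ and $\tau\le\kappa/20$, gives

$$
\begin{aligned}
H_1-\lambda N-E_*\ \ge\ &\Big(\frac t2-\lambda\Big)I+(t-\lambda-3V)N_\rho+\frac{2\kappa}5\sum_{\rm flat}Z_i\\
&+\frac\kappa2\sum_{\rm chain}\binom{n_i}{2}+2\kappa\sum_eF_e .
\end{aligned}\tag{13}
$$

Here $E_*=-\lambda L^D+DL^{D-1}E_{\rm ch}$ is the free spinless ground-state energy of $K-\lambda$. All coefficients on the right are positive, and the states (7) make the left side vanish. Those states are therefore ground states, and every ground state is annihilated by each term on the right.

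Consequently, a ground state contains only $f$ fermions. Each flat vertex holds exactly one, and each chain vertex at most one. The occupied set is always connected, since it contains the flat vertices and every chain vertex is adjacent to one of them.

The conditions $F_e\Psi=0$ force adjacent fermions into the same valley and make the amplitude symmetric under exchange of their flavors. By connectedness, the flavor amplitude for each occupied set is a combination of $\chi_+$ and $\chi_-$. The state thus has the form (7). By Lemma 1 its energy is the free energy expectation of $\Phi_\pm$, so these must be free ground states.

The site of a flat vertex supports only its own orbital, which is filled. Hence $\langle n_yn_{y'}\rangle_{\Phi_\pm}=\alpha_i^2\alpha_{i'}^2\|\Phi_\pm\|^2$, and Eq. (12) gives Eq. (8). Finally, Eq. (13) holds on the whole Fock space, and comparison with Eq. (10) gives Eq. (9). ∎

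### D. Phase rigidity

Consider a straight line of $L$ flat vertices, and let $S_{\rm ends}$ be the operator $S_e$ for its two endpoints. If all vertices on the line are singly occupied, the exchange of the endpoints is a product of neighbor exchanges that uses each edge at most twice. The triangle and Cauchy-Schwarz inequalities then give $S_{\rm ends}\le4L\sum_eS_e$. For other occupations we use $S_{\rm ends}\le24$. Thus

$$
S_{\rm ends}\le4L\sum_eS_e+24\sum_iZ_i .
$$

Summing over the $L^{D-1}$ parallel lines and using Eq. (13),

$$
H_1-\lambda N-E_*\ge\frac{\kappa}{60L}\sum_{\rm lines}S_{\rm ends}.\tag{14}
$$

Suppose the flat vertices on two opposite faces are held in the states $\sqrt\xi\,|c+\rangle+e^{i\varphi}\sqrt{1-\xi}\,|d+\rangle$, with phases differing by $\delta\varphi$. Then $\langle S_{\rm ends}\rangle=2\xi(1-\xi)(1-\cos\delta\varphi)$. However the interior relaxes, the twist costs at least

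$$
\frac\kappa{30}\,\xi(1-\xi)(1-\cos\delta\varphi)\,L^{D-2}.
$$

The condensate therefore has a positive stiffness along every axis.

## V. Pairing mechanism

The pairs are interband. Each joins a minority particle near the bottom of the spectrum to a majority particle near the top. Particles and holes avoid each other at no kinetic cost by sharing one orbital wave function $\Phi$, which is the mechanism of flat-band ferromagnetism [19,23]. The exchange then locks the pair phase to the relative phase of the two sets of orbitals.

A single pair of real flat bands cannot give an incommensurate FF state in this way. On-site nesting [14] requires that multiplication by some $e^{i\varphi(x)}$ map one band onto the other. For real hopping, $e^{-i\varphi(x)}$ does so too. Then $e^{2i\varphi}$ commutes with the flat-band projector, and it is constant if that projector is irreducible. Only uniform or $\eta$ pairing results.

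Our models avoid this obstruction because the nesting involves only one member of a time-reversed pair of bands. Valley polarization is a known source of finite-momentum pairing [24], and here the interlayer repulsion enforces it exactly. At $V=0$, the states of Theorem 1 remain ground states of the pure on-site model, since $H_1\ge0$ still holds. They are then degenerate with phase-separated states in which holes of different flavors share hexagons. Any $V$ allowed by Eq. (3) removes those competitors.

The band-resolved densities of Model B follow from Eq. (7), since each flavor carries the fraction $N_a/N$ of the one-body density of $\Phi$. In the $+$ sector, for $L\to\infty$ and $\xi=N_c/N$,

$$
n_\downarrow(\mathbf k)=\xi\,n_\Phi(\mathbf k),\qquad n_\uparrow(\mathbf q-\mathbf k)=1-(1-\xi)\,n_\Phi(\mathbf k).\tag{15}
$$

Here $n_\Phi=1$ in the flat band. In the dispersive band $\nu$, $n_\Phi=1$ for $|k_\nu|<k_F=\pi N_F/(DL^D)$ and $n_\Phi=0$ otherwise.

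The two distributions coincide in the paired region and differ by exactly one outside it. This is the structure found numerically in Ref. [4]. For $0<k_F<\pi$, moving a fermion of $\Phi$ across the FS gives exact excited states with energy $O(\tau/L)$, so the fermionic spectrum is gapless.

The majority FS is centered at $\mathbf q$. Its time-reversed partner at $-\mathbf q$ is absent, because the majority bands of the other valley are full. For generic $\mathbf q$, the FS therefore loses its inversion symmetry together with the condensate.

## VI. Experimental prospects

The kagome trilayer is the simpler target. It needs only hopping within a stack and between neighboring stacks, and it works at every $U<0$. Optical kagome lattices exist [25], and a cyclic layer index could be supplied by a synthetic dimension [26], although the attraction would have to be layer selective. The signature would be pair-momentum peaks at $\pm\mathbf q$.

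Model B is an existence proof. Its orbitals, like those of Ref. [27], are designed to make the exchange explicit. The bound on $\tau$ is independent of system size but very conservative.

## VII. Conclusions

We proved that spin-imbalanced fermions in flat bands can have FFLO long-range order at an arbitrary momentum, at finite couplings and without band projection. In Model B the ground state is a rigid FF superfluid with a spontaneously chosen direction and an asymmetric FS. The flat-band FF phase, previously supported by mean-field and dynamical mean-field calculations, is thereby established exactly for these lattices.

The results concern stacked lattices with $V>0$, at zero temperature and high polarization. The hopping sets the momentum up to symmetry, so it does not drift with the field. The FS of Model B consists of flat sheets, and the phase occupies a line in the $(\mu,h)$ plane. The paired bands have matching dispersions. A proof of the pairing between a flat and a dispersive band proposed for the single-layer lattices [4] remains open.
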